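\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\gin}{g^{\mathrm{in}}}
\newcommand{\gmid}{g^{\mathrm{mid}}}
\newcommand{\gout}{g^{\mathrm{out}}}
\newcommand{\call}{\xrightarrow{\text{call}}}

\title{Short Proofs of the All-Exp Property for 2-Opt\\
and Maximum Constraint Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Heimann, Hoang, and Hougardy that
2-opt for the Traveling Salesman Problem can take exponentially many
iterations under every pivot rule. Our instance is a chain of $n$ cycles of
length ten, closed by one extra vertex. Each improving move shortens the tour
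by exactly one, and some move is available until the total saving reaches
$2^{n+1}-3$. The proof therefore never has to describe a sequence of moves.
With longer cycles, the construction works for $k$-opt for every fixed $k$.
We also reprove the two companion theorems, on $(3,2,2)$- and
$(2,3,2)$-Maximum Constraint Assignment, using a single objective function
for both.
\end{abstract}

\section{Introduction}

The number of iterations of a local-search algorithm can depend heavily on its
pivot rule, which selects one of the available improving moves. A problem has
the \emph{all-exp property} if, on suitable instances and initial solutions,
no selection avoids an exponential number of iterations. A proof must control
every improving sequence, and this is usually where most of the work lies.

For the Traveling Salesman Problem (TSP), exponentially long runs of 2-opt go
back to Lueker~\cite{Lue}. Englert, R\"oglin, and V\"ocking~\cite{ERV} found
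such runs in the Euclidean plane. The all-exp property of $k$-opt was first
obtained by Krentel~\cite{Kre}, for very large constants $k$. Heimann, Hoang,
and Hougardy proved it for $k\ge5$~\cite{HHH24} and then for
$k\ge3$~\cite{HHH26a}, both times by a reduction from Max-Cut. They recently
settled the case $k=2$~\cite{HHH26c}. Their proof, the only one we know of,
uses four kinds of gadgets, a list of fifteen rules for improving moves, and a
simultaneous induction over the rearrangements of two recursively defined
sequences. We prove their theorem, in the following form, by a degree count
and one recurrence.

\begin{theorem}\label{thm:2opt}
For every $n\ge1$ there is a TSP instance with $10n+1$ vertices and
nonnegative integer weights below $2^{n+2}$, together with a tour from which
every run of 2-opt takes exactly $2^{n+1}-3$ iterations. Hence 2-opt has the
all-exp property.
\end{theorem}

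As usual, the instance can be made metric by adding $2^{n+2}$ to all weights.
A small change to the construction also recovers the earlier all-exp results
for larger $k$, without any use of Max-Cut.

\begin{theorem}\label{thm:kopt}
For every fixed $k\ge2$, $k$-opt has the all-exp property.
\end{theorem}

The other two theorems of~\cite{HHH26c} concern Maximum Constraint Assignment
(MCA), a problem studied by Dumrauf and Monien~\cite{DM}. In $(p,q,r)$-MCA,
the parameters bound the arity of the constraints, the number of occurrences
of a variable, and the domain size. The cases $(3,2,2)$ and $(2,3,2)$ are
treated in~\cite{HHH26c} by two separate constructions. We show that one
suffices.

\begin{theorem}\label{thm:mca}
Both $(3,2,2)$-MCA and $(2,3,2)$-MCA have the all-exp property for the flip
neighborhood, even on instances with only one maximal improving sequence from
the initial assignment.
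\end{theorem}

For $(3,2,2)$-MCA, uniqueness is already achieved in~\cite{HHH26c}, with fewer
variables than here. For $(2,3,2)$-MCA, uniqueness removes the need to analyze
interleaved flips, which is the longest part of the proof given there.

\paragraph{Overview of the constructions.}
Our TSP instance resembles a gear train. A tour visits $n$ disjoint cycles in
order and omits one edge from each. A 2-opt move shifts one omitted edge by
one position. The edges between consecutive cycles force each cycle to turn
twice as fast as its predecessor, up to a small slack. A weighted sum of these
slacks counts the remaining moves, and up to a constant it is the weight of
the tour.

Several ingredients have precedents. As in~\cite{HHH26c}, we work in a sparse
graph in which shortcuts fail because the necessary tours do not exist. Chains
in which each gadget recharges the next one twice appear in~\cite{ERV}. Our
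moves amount to changing one vertex of a path in a layered graph, and
Kami\'nski, Medvedev, and Milani\v{c}~\cite{KMM} showed that exponentially
many such changes can be needed to get from one path to another. The closest
weighted construction is the path-shaped $(2,2,5)$-MCA instance
of~\cite{HHH26b}, whose improving flips also have gain one.

For MCA, we simulate an asynchronous circuit in which only one gate can switch
at a time. The circuit consists of standard handshake components: each layer
is essentially a sequencer followed by a mixer; see van Berkel~\cite{vB}.
Simulating gates by decreasing weights, and feeding signals back through light
tie-breaking terms, are known techniques~\cite{SY,MT,MS}. We use them in a
form close to that of~\cite{HHH26c}. None of our proofs relies on a cited
result.

\paragraph{Outline.}
Section~\ref{sec:prelim} fixes the terminology. Theorems~\ref{thm:2opt}
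and~\ref{thm:kopt} are proved in Section~\ref{sec:tsp}, and
Theorem~\ref{thm:mca} is proved independently in Section~\ref{sec:mca}.

\section{Preliminaries}\label{sec:prelim}

We write $\sd$ for symmetric difference, $\bar a$ for $1-a$, and $[A]$ for the
truth value, $0$ or $1$, of a statement $A$. Cycles are identified with their
edge sets.

\paragraph{Local-search problems.}
The \emph{gain} of a move is the amount by which it improves the objective,
and moves of positive gain are \emph{improving}. A sequence of improving moves
is \emph{maximal}, or a \emph{run}, if no improving move can be appended. A
problem has the \emph{all-exp property} if, for some $\varepsilon>0$,
infinitely many instances have a solution from which every run has length
$\Omega(2^{N^\varepsilon})$, where $N$ is the encoding size of the instance.

\paragraph{TSP and $k$-opt.}
A \emph{tour} of a graph is a Hamiltonian cycle. The TSP asks for a tour of
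minimum weight in a complete undirected graph with nonnegative integer edge
weights. The moves of $k$-opt are the \emph{$k$-swaps}, which turn one tour
into another by exchanging at most $k$ edges.

\paragraph{Maximum Constraint Assignment.}
In $(p,q,2)$-MCA we maximize a sum of integer-valued functions of binary
variables, called \emph{constraints}. A constraint may contain at most $p$
variables, and a variable may belong to at most $q$ constraints. A move, or
\emph{flip}, changes one variable.

\section{2-opt has the all-exp property}\label{sec:tsp}

\subsection{The construction}

Fix $n\ge1$. Let $m_j=1$ for odd $j$ and $m_j=2$ for even $j$.

\paragraph{The graph.}
The graph $G_n$ has a vertex $z$ and $2n$ \emph{layers}
$V_j=\{j\}\times\Z_5$, for $1\le j\le 2n$. Its edges form sets
$E_0,\dots,E_{2n}$; see Figure~\ref{fig:graph}.
\begin{itemize}
\item For $1\le j<2n$, the set $E_j$ joins $(j,x)$ to $(j+1,\,m_jx-s)$ for
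all $x\in\Z_5$ and $s\in\{0,\dots,m_j\}$. The integer $s$ is the \emph{slack}
of this edge.
\item The set $E_0$ joins $z$ to the single vertex $(1,1)$, and $E_{2n}$ joins
$z$ to all of $V_{2n}$.
\end{itemize}
For odd $j$, the set $E_j$ is the cycle
$(j,0),(j+1,0),(j,1),(j+1,1),\dots,(j,4),(j+1,4)$, which we call a
\emph{ring}. Let $R$ be the union of the $n$ rings.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1.9cm,y=0.6cm]
\foreach \x in {0,...,4}{
  \draw[gray!60] (4,\x)--(5,2);
  \foreach \s in {0,1,2}{
    \pgfmathtruncatemacro{\y}{mod(2*\x-\s+5,5)}
    \draw[gray!60] (2,\x)--(3,\y);}
  \foreach \s in {0,1}{
    \pgfmathtruncatemacro{\y}{mod(\x-\s+5,5)}
    \draw[thick] (1,\x)--(2,\y) (3,\x)--(4,\y);}}
\draw[red,line width=2pt] (0,2)--(1,1)--(2,0)--(3,0)--(4,0)--(5,2);
\foreach \lay in {1,...,4}{
  \node at (\lay,-0.9) {$V_{\lay}$};
  \foreach \x in {0,...,4}{\fill (\lay,\x) circle (2pt);}}
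\fill (0,2) circle (2pt) node[left] {$z$};
\fill (5,2) circle (2pt) node[right] {$z$};
\end{tikzpicture}
\caption{The graph $G_2$, with $z$ drawn twice and each layer numbered
$0,\dots,4$ from the bottom. The initial spine $P_0$ (red) is drawn over the
two rings (black).}
\label{fig:graph}
\end{figure}

\paragraph{The weights.}
Define
\begin{equation}\label{eq:w}
w_{2n}=0,\qquad w_{j-1}=m_jw_j+1\quad(2\le j\le 2n).
\end{equation}
Then $w_{2n-1}=1$, and $w_j=2w_{j+2}+3$ for odd $j<2n-1$. Thus
$w_1=2^{n+1}-3$. An edge of slack $s$ in $E_j$ gets weight $sw_j$ if $j$ is
even and $(1-s)w_j$ if $j$ is odd. The edges at $z$ get weight $0$.

By~\eqref{eq:w}, none of these weights exceeds $w_1$. We complete the graph
with edges of weight $2w_1+1$. A 2-swap on a tour of $G_n$ removes weight at
most $2w_1$, so it cannot be improving if it adds one of the new edges. A run
that starts in $G_n$ therefore stays in $G_n$.

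\paragraph{Initial tour.}
A \emph{spine} is a cycle $P$ of $G_n$ of the form
$z,(1,x_1),(2,x_2),\dots,(2n,x_{2n})$. Every spine has $x_1=1$. Writing $s_j$
for the slack of its edge in $E_j$, we define
\[
\Phi(P)=\sum_{j=1}^{2n-1}w_js_j\ \ge 0 .
\]
Let $P_0$ be the spine with $x_2=\dots=x_{2n}=0$. Its only nonzero slack is
$s_1=1$, so $\Phi(P_0)=w_1$. We start from $R\sd P_0$, which is a tour by the
next lemma.

\subsection{Tour characterization}

\begin{lemma}\label{lem:tours}
The tours of $G_n$ are exactly the sets $R\sd P$, where $P$ is a spine. The
weight of $R\sd P$ is $\Phi(P)$ plus a constant independent of $P$.
\end{lemma}

\begin{proof}
A spine $P$ contains one edge of each ring. The set $R\sd P$ arises by
replacing each such edge with the rest of its ring, so it is a tour. Its
weight is that of $R$ plus
\[
\sum_{j\text{ even}}s_jw_j-\sum_{j\text{ odd}}(1-s_j)w_j
=\Phi(P)-\sum_{j\text{ odd}}w_j ,
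\]
where the sums run over $1\le j<2n$.

Conversely, let $T$ be a tour of $G_n$ and let $t_j=|T\cap E_j|$. Summing the
degrees in $T$ over $V_j$ gives $t_{j-1}+t_j=10$ for $1\le j\le2n$. Hence
$t_0=t_2=\dots=t_{2n}$. The degree of $z$ is $t_0+t_{2n}=2$, so $t_j=1$ for
even $j$ and $t_j=9$ for odd $j$. Thus $P=R\sd T$ has exactly one edge in
every $E_j$. All degrees in $P$ are even, because this holds for $R$ and $T$.
So the two edges of $P$ that meet $V_j$ meet it in the same vertex, and $P$ is
a spine.
\end{proof}

\begin{lemma}\label{lem:swaps}
Let $P$ and $P'$ be spines that differ in exactly $d\ge1$ layers. Passing from
$R\sd P$ to $R\sd P'$ exchanges at least $d+1$ edges, and exactly two if
$d=1$.
\end{lemma}

\begin{proof}
The symmetric difference of the two tours is $P\sd P'$, so the number of
exchanged edges is $|P\sd P'|/2=|P\setminus P'|$. The set $P\setminus P'$
consists of the edges of $P$ incident with the $d$ vertices that are not on
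$P'$. As $z$ is not among these vertices, there are at least $d+1$ such edges,
and exactly two if $d=1$.
\end{proof}

\subsection{Correctness}

\begin{lemma}\label{lem:progress}
If $\Phi(P)>0$, then $R\sd P$ admits an improving 2-swap.
\end{lemma}

\begin{proof}
Choose the largest $j\le2n$ with $s_{j-1}>0$, and increase $x_j$ by one. This
lowers $s_{j-1}$ by one and, if $j<2n$, raises $s_j$ from $0$ to $m_j$. The
result is again a spine, and the change is a 2-swap by Lemma~\ref{lem:swaps}.
By Lemma~\ref{lem:tours} and~\eqref{eq:w}, its gain is $w_{j-1}-m_jw_j=1$.
This includes the case $j=2n$, since $w_{2n}=0$.
\end{proof}

\begin{lemma}\label{lem:gain}
Every 2-swap between two distinct tours of $G_n$ has gain $1$ or $-1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:tours} and~\ref{lem:swaps}, the swap replaces a single
$x_j$, with $j\ge2$, by $x_j+\delta$ for some $\delta\not\equiv0\pmod5$. The
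only slacks that change are
\[
s'_{j-1}\equiv s_{j-1}-\delta
\qquad\text{and, if $j<2n$,}\qquad
s'_j\equiv s_j+m_j\delta \pmod 5 .
\]
One of them belongs to a ring edge. That slack stays in $\{0,1\}$ and changes
by $\pm\delta$ modulo $5$, so we may take $\delta\in\{1,-1\}$. Now
$s'_{j-1}-s_{j-1}$, $s'_j-s_j$, $-\delta$, and $m_j\delta$ all lie in
$\{-2,\dots,2\}$, so the congruences are equalities. The gain is therefore
$\delta(w_{j-1}-m_jw_j)=\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2opt}]
A run from $R\sd P_0$ stays in $G_n$ and begins with $\Phi=2^{n+1}-3$. By
Lemma~\ref{lem:gain}, each iteration lowers $\Phi$ by exactly one. By
Lemma~\ref{lem:progress}, the run ends with $\Phi=0$. It thus has exactly
$2^{n+1}-3$ iterations. The instance has $10n+1$ vertices and largest weight
$2w_1+1<2^{n+2}$, so its encoding size is $O(n^3)$.
\end{proof}

\subsection{Larger neighborhoods}

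\begin{proof}[Proof of Theorem~\ref{thm:kopt}]
Replace $\Z_5$ by $\Z_M$ with $M=2^{k+1}$, and give the edges outside $G_n$
weight $kw_1+1$, so that runs of $k$-opt stay in $G_n$.
Lemmas~\ref{lem:tours}--\ref{lem:progress} keep their proofs, with $2M$ and
$2M-1$ in place of $10$ and $9$. Every run from $R\sd P_0$ therefore lowers
$\Phi$ from $2^{n+1}-3$ to $0$. The encoding size is still $O(n^3)$, so it
suffices to show that a $k$-swap has gain less than $k2^k$.

For a spine $P$, define integers $X_1=1$ and $X_{j+1}=m_jX_j-s_j$. Then
$X_j\equiv x_j\pmod M$, and~\eqref{eq:w} gives
\[
\Phi(P)=\sum_{j=1}^{2n-1}w_j(m_jX_j-X_{j+1})=w_1-\sum_{j=2}^{2n}X_j .
\]
Suppose that a $k$-swap leads to a spine $P'$ with corresponding integers
$X'_j$, and put $D_j=|X_j-X'_j|$. Then $D_1=0$ and $D_{j+1}\le2D_j+2$. Let
$d_j$ count the layers among $V_1,\dots,V_j$ in which the spines differ. By
Lemma~\ref{lem:swaps}, $d_j\le k-1$.

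We claim that $D_j\le2^{d_j+1}-2$. This holds for $j=1$. If it holds for $j$,
then $D_{j+1}\le2^{d_j+2}-2<M$. This is the claim for $j+1$ if the spines
differ in $V_{j+1}$. If they agree there, then $M$ divides $D_{j+1}$, and so
$D_{j+1}=0$.

Consequently $D_j=0$ where the spines agree, and $D_j<2^k$ in the at most
$k-1$ other layers. The gain is at most $\sum_jD_j<k2^k$.
\end{proof}

\section{Both binary MCA problems have the all-exp property}\label{sec:mca}

\subsection{The circuit}

A \emph{gate} $g$ stores a bit, also denoted by $g$, and has two inputs $s$
and $t$. Each input is another gate, the complement of another gate, or a
constant. The \emph{target} of $g$ is $s\wedge t$ if $g=\mathrm{AND}(s,t)$,
and $s\vee t$ if $g=\mathrm{OR}(s,t)$. If $g=\mathrm C(s,t)$, a Muller
C-element, the target is the majority of $s$, $t$, and $g$. Such a gate keeps
its value while its inputs disagree. A gate is \emph{unstable} if it differs
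from its target, and a \emph{step} flips one unstable gate.

Our circuit has layers $i=n,\dots,1$, where layer $i$ consists of the gates
\begin{equation}\label{eq:circuit}
\begin{aligned}
u_i&=\mathrm C(r_i,d_i), &\quad p_i&=\mathrm{AND}(r_i,\bar u_i), &\quad
d_i&=\mathrm C(p_i,a_{i-1}),\\
q_i&=\mathrm{AND}(u_i,\bar d_i), & a_i&=\mathrm C(q_i,a_{i-1}), &
r_{i-1}&=\mathrm{OR}(p_i,q_i).
\end{aligned}
\end{equation}
Here $r_n$ is the constant $1$, and $a_0$ is another name for $r_0$. One may
think of $r_i$ as a request to layer $i$ and of $a_i$ as its answer. We list
the gates from layer $n$ down to layer $1$, in the order
$u_i,p_i,d_i,q_i,a_i,r_{i-1}$ within a layer. Two properties can be read off
from~\eqref{eq:circuit}.
\begin{itemize}
\item[(P1)] Every gate is read by at most two gates.
\item[(P2)] Every gate comes after the gates it reads, except for the second
input of a C-element.
\end{itemize}

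\begin{lemma}\label{lem:circuit}
If all gates start at $0$, then at most one gate is unstable at any time, and
the circuit makes at least $2^n$ steps before it stops.
\end{lemma}

\begin{proof}
Call a layer \emph{off} if its six bits, in the listed order, are $000000$,
and \emph{on} if they are $100111$. Layers $1,\dots,i$ read only $r_i$ from
outside, and we regard $r_i$ as their external input. They are \emph{at rest}
if they are all off and $r_i=0$, or all on and $r_i=1$. We prove the following
by induction on $i$.
\begin{quote}
At rest, layers $1,\dots,i$ have no unstable gate. If $r_i$ is then flipped
and held fixed, they have exactly one unstable gate at each step until they
are at rest again. The gate $a_i$ flips only in the last of these steps.
\end{quote}
A \emph{call} is a flip of $r_{i-1}$ followed by the steps that bring the
lower layers to rest again. For $i=1$ it is just the flip of $r_0=a_0$.
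Suppose that the lower layers are at rest and $r_{i-1}$ is the only unstable
gate of layer $i$. Then a complete call is forced. Indeed, the only input of
layer $i$ that a call changes is $a_{i-1}$, and by induction it changes last.

Between calls, $r_{i-1}$ and $a_{i-1}$ have a common value $b$, and we record
the state as $u_ip_id_iq_ia_i|b$. For $r_i=1$, evaluating~\eqref{eq:circuit}
gives
\begin{align*}
00000|0&\xrightarrow{p_i}01000|0\call01000|1\xrightarrow{d_i}01100|1
        \xrightarrow{u_i}11100|1\\
       &\xrightarrow{p_i}10100|1\call10100|0\xrightarrow{d_i}10000|0\\
       &\xrightarrow{q_i}10010|0\call10010|1\xrightarrow{a_i}10011|1,
\end{align*}
and for $r_i=0$ it gives
\[
10011|1\xrightarrow{u_i}00011|1\xrightarrow{q_i}00001|1\call00001|0
\xrightarrow{a_i}00000|0 .
\]
In each state, the only unstable gate is the one on the outgoing arrow, which
is $r_{i-1}$ for a call. The last state of each sequence has no unstable gate.
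This completes the induction.

Turning on layer $1$ takes ten steps. For $i\ge2$, turning on layers
$1,\dots,i$ turns on layers $1,\dots,i-1$ twice. As $r_n=1$, the circuit makes
at least $2^n$ steps.
\end{proof}

\subsection{The objective function}

If $g$ is the $j$-th gate from the end of the list, where $1\le j\le6n$, let
$W_g=13^j$. We represent $g$ by three binary variables $\gin,\gmid,\gout$. A
gate that reads $g$ now reads $\gout$, so the inputs $s,t$ of a gate are
out-variables, their complements, or constants. The objective is
\[
F=\sum_g\Bigl(F_g+2W_g\,[\gin=\gmid]+W_g\,[\gmid=\gout]\Bigr),
\]
where
\[
F_g=\begin{cases}
3W_g\,\gin\,(2s+2t-3)&\text{if }g=\mathrm{AND}(s,t),\\
3W_g\,\gin\,(2s+2t-1)&\text{if }g=\mathrm{OR}(s,t),\\
2W_g\,[\gin=s]+[\gin=t]&\text{if }g=\mathrm C(s,t).
\end{cases}
\]

\begin{lemma}\label{lem:both}
The function $F$ is the objective of a $(2,3,2)$-MCA instance and also of a
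$(3,2,2)$-MCA instance.
\end{lemma}

\begin{proof}
Form a graph on the variables, with a path $\gin,\gmid,\gout$ for each gate
$g$ and a \emph{wire} $\gout h^{\mathrm{in}}$ whenever $h$ reads $g$. After
expanding the products, each term of $F$ depends only on the ends of one edge.
So $F$ is a sum of one binary constraint per edge. By (P1), each variable lies
on at most two wires, and the graph has maximum degree at most three. This is
a $(2,3,2)$-MCA instance.

The wires form disjoint paths and cycles. Orient them so that each variable
has at most one outgoing and at most one incoming wire. For each
$v\in\{\gin,\gout\}$, merge the constraint on $v\gmid$ with the constraint on
the wire leaving $v$, if there is one. The resulting constraints have at most
three variables. Each $\gmid$ belongs to two of them, and each $v$ belongs
only to its own constraint and to the one containing its incoming wire. This
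is a $(3,2,2)$-MCA instance.
\end{proof}

\subsection{Correctness}

Borrowing a term from~\cite{HHH26c}, we say that a variable \emph{follows} a
function of the other variables if, whatever their values, $F$ is strictly
larger when the variable equals that function than when it does not.

\begin{lemma}\label{lem:follow}
For every gate $g$, the variable $\gmid$ follows $\gin$, and $\gout$ follows
$\gmid$. According to the type of $g$, the variable $\gin$ follows
$s\wedge t$, $s\vee t$, or the majority of $s$, $t$, and $\gmid$.
\end{lemma}

\begin{proof}
The claim for $\gmid$ holds because $2W_g>W_g$.

Let $h$ read $g$. If $h$ comes after $g$, then flipping $\gout$ changes $F_h$
by at most $6W_h\le\frac6{13}W_g$. Otherwise, by (P2), the change is
$1\le\frac6{13}W_g$. By (P1), these changes total less than $W_g$, so $\gout$
follows $\gmid$.

For an AND or OR gate, the coefficient of $\gin$ in $F_g$ has absolute value
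at least $3W_g>2W_g$, and it is positive exactly when the target is $1$. For a
C-element, $\gin$ earns $2W_g$, $2W_g$, and $1$ for agreeing with $s$,
$\gmid$, and $t$, respectively. Any two of these amounts together exceed the
third, so $\gin$ follows the majority.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mca}]
An assignment \emph{represents} a state of the circuit if
$\gin=\gmid=\gout=g$ for every gate $g$. By Lemma~\ref{lem:follow}, the
improving flips at such an assignment are exactly those of $\gin$ for the
unstable gates $g$.

Suppose that $g$ is the only unstable gate, so that $\gin$ must flip. Among
the functions in Lemma~\ref{lem:follow}, only the one followed by $\gmid$
depends on $\gin$. Hence $\gmid$ must flip next. This makes the flip of
$\gout$ improving. Its only other effect, if $g$ is a C-element, is to
reinforce the majority with which $\gin$ already agrees. Hence $\gout$ must
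flip next, and the resulting assignment represents the next state of the
circuit.

By Lemma~\ref{lem:circuit}, there is thus exactly one run from the all-zero
assignment, and it has at least $3\cdot2^n$ flips. Both instances of
Lemma~\ref{lem:both} have $18n$ variables and encoding size $O(n^2)$.
\end{proof}

\section*{AI methodology}
The constructions, proofs, and text of this paper were produced by an AI
language model. No step relies on, or has been checked by, a separate computer
calculation.

\end{document}
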